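\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\title[Harmonic extension and uniqueness for SQG]
{Harmonic Extension and a Short Proof of Uniqueness for SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iwabuchi's theorem that mild solutions of the viscous
surface quasi-geostrophic equation on a smooth bounded planar domain are unique
in $C([0,T];L^2)$. An integration by parts for the harmonic extension of the
stream function moves two derivatives from the nonlinear term to the test
function. Uniqueness then follows from one energy estimate in $H^{-1}$.
The argument uses no Besov spaces, paraproducts, $L^p$ spectral multipliers
or heat kernel bounds.
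\end{abstract}

\maketitle

\section{Introduction}

Some products of derivatives are themselves derivatives. A classical example is
\begin{equation}\label{eq:local}
(\Delta F)\,\partial_jF
=\sum_i\partial_i(\partial_iF\,\partial_jF)-\frac12\,\partial_j|\nabla F|^2 .
\end{equation}
It shows that the nonlinear term $\nabla\cdot(\Delta F\,\nabla^\perp F)$ of the
two-dimensional Euler equation, where $\nabla^\perp=(-\partial_2,\partial_1)$,
consists of second derivatives of quadratic expressions in $\nabla F$.

In the surface quasi-geostrophic (SQG) equation, the Laplacian in this term is
replaced by the square root $\Lambda$ of $-\Delta$, which has no Leibniz rule.
However, the SQG nonlinearity is an integral of Euler nonlinearities.
If $F=e^{-z\Lambda}\Lambda^{-1}f$ is the harmonic extension of the stream
function and $h$ vanishes on the boundary, we shall see that
\begin{equation}\label{eq:key}
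\int_\Omega f\,\nabla^\perp\Lambda^{-1}f\cdot\nabla h\dd x
=\int_0^\infty\!\!\int_\Omega \nabla^\perp F\cdot(\nabla^2h)\nabla F\dd x\dd z .
\end{equation}
Our purpose is to deduce from this formula the main theorem of
Iwabuchi~\cite{Iw}, the uniqueness of mild solutions in $C([0,T];L^2)$.

We fix a bounded domain $\Omega\subset\mathbb R^2$ with smooth boundary.
Functions are real valued, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and
inner product of $L^2=L^2(\Omega)$. Let $\{e_n\}$ be an orthonormal basis of
eigenfunctions of the Dirichlet Laplacian, and let $\Lambda=(-\Delta_D)^{1/2}$:
\[
-\Delta_De_n=\lambda_n^2e_n,\qquad \Lambda e_n=\lambda_ne_n,\qquad
0<\lambda_1\le\lambda_2\le\cdots .
\]
We write $V$ for the space of finite linear combinations of the $e_n$, and $P_N$
for the orthogonal projection onto the span of $e_1,\dots,e_N$.

Subsections~\ref{sub:bilinear} and~\ref{sub:unique} state a bilinear estimate
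and the uniqueness theorem. Section~\ref{sec:pre} contains two lemmas, and
Sections~\ref{sec:one} and~\ref{sec:two} prove the two theorems.
Section~\ref{sec:besov} is a supplement that plays no part in the uniqueness
proof. There we recover the other result of~\cite{Iw}, a product estimate in
Besov spaces.

\subsection{Bilinear Estimate}\label{sub:bilinear}

For $f,g\in L^2$ and $h\in V$, put
\[
B(f,g;h):=\frac12\int_\Omega
\big(f\,\nabla^\perp\Lambda^{-1}g+g\,\nabla^\perp\Lambda^{-1}f\big)\cdot\nabla h\dd x .
\]
This form is symmetric in $f$ and $g$. Since $\|\nabla\Lambda^{-1}f\|=\|f\|$,
it satisfies
\begin{equation}\label{eq:trivial}
|B(f,g;h)|\le\|f\|\,\|g\|\,\|\nabla h\|_{L^\infty}.
\end{equation}
In two dimensions $\|\Delta h\|$ just fails to control
$\|\nabla h\|_{L^\infty}$. It can nevertheless take its place here.

\begin{thm}\label{thm:bilinear}
There is a constant $C_0=C_0(\Omega)$ such that
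\[
|B(f,g;h)|\le C_0\|f\|\,\|g\|\,\|\Delta h\|
\qquad\text{for all } f,g\in L^2,\ h\in V .
\]
\end{thm}

The cancellation behind this estimate goes back to the commutator formulation
of Resnick~\cite{Re}. Versions on bounded domains, for test functions supported
away from the boundary, are in~\cite{CN,CIN}, and a related null-form estimate
on the torus is in~\cite{BJN}. The closest earlier work is~\cite{Iw}, where two
derivatives are extracted from products of dyadic pieces, up to the boundary,
through a resolvent formula for $\Lambda$. The idea of symmetrizing the
nonlinear term and basing uniqueness on its second-order structure is taken
from~\cite{Iw,IU}.

We obtain that structure from \eqref{eq:key}, whose right-hand side can be
estimated without decomposing $f$ or $h$. The formula is of Rellich--Pohozaev
type, and the technique is familiar in other settings. The extension for the
Dirichlet square root and a Pohozaev identity for it appear in
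Cabr\'e--Tan~\cite{CT} and Tan~\cite{Ta}. Constantin and Ignatova~\cite{CI} used
the extension to estimate the commutator of $\Lambda$ with a multiplication
operator. Duerinckx~\cite{Du} and Serfaty~\cite{Se} used the stress tensor of an
extension to control transport terms in mean-field limits for Riesz interactions.

\subsection{Uniqueness for SQG}\label{sub:unique}

Consider the initial-boundary value problem
\begin{equation}\label{eq:SQG}
\left\{
\begin{aligned}
&\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0,\qquad
u=\nabla^\perp\Lambda^{-1}\theta &&\text{in }(0,T)\times\Omega,\\
&\theta|_{\partial\Omega}=0,\qquad \theta|_{t=0}=\theta_0\in L^2 .
\end{aligned}
\right.
\end{equation}

\noindent\textbf{Definition.}
A mild solution of \eqref{eq:SQG} is a function $\theta\in C([0,T];L^2)$ such
that, for every $t\in[0,T]$ and $h\in V$,
\begin{equation}\label{eq:mild}
(\theta(t),h)=(e^{t\Delta_D}\theta_0,h)
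+\int_0^t\!\!\int_\Omega\theta u\cdot\nabla e^{(t-\tau)\Delta_D}h\dd x\dd\tau .
\end{equation}

\medskip

In~\cite{Iw}, \eqref{eq:mild} is required for all $h$ in a test space
$\mathcal Z$ that contains $V$. Every mild solution in that sense is therefore
one in ours, and the next statement contains \cite[Theorem~1.2]{Iw}.

\begin{thm}\label{thm:unique}
Let $T>0$ and let $\theta,\widetilde\theta\in C([0,T];L^2)$ be mild solutions of
\eqref{eq:SQG}, with possibly different initial data. Put
$w=\theta-\widetilde\theta$. There is a constant $M$, depending on $\Omega$ and
on the two solutions, such that
\begin{equation}\label{eq:stable}
\|\Lambda^{-1}w(t)\|^2+\int_0^t\|w\|^2\dd\tau
\le e^{2M^2t}\|\Lambda^{-1}w(0)\|^2,\qquad 0\le t\le T .
\end{equation}
In particular, if $\theta(0)=\widetilde\theta(0)$, then
$\theta=\widetilde\theta$ on $[0,T]$.
\end{thm}

Uniqueness is classical under the additional hypothesis that the solutions lie
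in $L^2(0,T;H^1_0)$. That hypothesis was removed by Iwabuchi and Ueda~\cite{IU}
on $\mathbb R^2$ and by Iwabuchi~\cite{Iw} on bounded domains, where we know of
no other proof. The argument of~\cite{Iw} estimates $w$ in
$\dot B^{-1+2/p}_{p,\infty}$, $1<p<2$, through a case analysis of frequency
interactions. It is modeled on the uniqueness theorem of Furioli,
Lemari\'e-Rieusset and Terraneo~\cite{FLT} for the three-dimensional
Navier--Stokes equations in $C([0,T];L^3)$. Other proofs of that theorem are due
to Monniaux~\cite{Mo} and to Lions and Masmoudi~\cite{LMa}. From this literature
we borrow the device of splitting a time-continuous solution into a small part
and a bounded part.

Energy estimates for the difference of two SQG solutions are traditionally made
in $H^{-1/2}$ (see~\cite{Re,CW}). The dissipation at that level is not known in
advance to be finite for mild solutions. We work in $H^{-1}$ instead. There the
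dissipation is $\int\|w\|^2\dd\tau$, which is finite by hypothesis, and
Theorem~\ref{thm:bilinear} is exactly the bound that the nonlinear term requires.

\section{Preliminaries}\label{sec:pre}

\subsection{Derivative Estimates}

We use the standard $L^2$ theory of the Dirichlet problem
(see~\cite[Chapter~8]{GT}). Elements of $V$ are smooth on $\overline\Omega$ and
vanish on $\partial\Omega$, and
\begin{equation}\label{eq:elliptic}
\|\nabla v\|=\|\Lambda v\|\quad(v\in D(\Lambda)=H^1_0),\qquad
\|v\|_{H^2}\le C\|\Delta v\|\quad(v\in D(\Lambda^2)).
\end{equation}

\begin{lem}\label{lem:sobolev}
For $v\in V$ we have $\|\nabla v\|_{L^4}\le C\|\Lambda^{3/2}v\|$.
\end{lem}

\begin{proof}
By \eqref{eq:elliptic}, $\nabla$ is bounded from $D(\Lambda)$ to $L^2$ and from
$D(\Lambda^2)$ to $H^1$. By interpolation (see~\cite[Chapter~1]{LM}), it is
bounded from $[D(\Lambda),D(\Lambda^2)]_{1/2}=D(\Lambda^{3/2})$ to
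$[L^2,H^1]_{1/2}=H^{1/2}$. Finally, $H^{1/2}\hookrightarrow L^4$ in two
dimensions.
\end{proof}

\subsection{Harmonic Extension}

For $f\in V$ and $z\ge0$, set
\begin{equation}\label{eq:extension}
F(\cdot,z):=e^{-z\Lambda}\Lambda^{-1}f
=\sum_n\lambda_n^{-1}e^{-z\lambda_n}(f,e_n)\,e_n .
\end{equation}
The sum is finite, so $F$ is smooth on $\overline\Omega\times[0,\infty)$ and
decays exponentially in $z$, together with its derivatives. Moreover,
\[
\partial_z^2F=-\Delta F,\qquad F|_{\partial\Omega}=0,\qquad
\partial_zF(\cdot,0)=-f .
\]
The operators $\nabla$ and $\Delta$ act in $x$ only, and
$\nabla_{x,z}=(\nabla,\partial_z)$.

\begin{lem}\label{lem:identity}
Let $f\in V$, and let $X\in C^\infty(\overline\Omega;\mathbb R^2)$ be tangent to
$\partial\Omega$. Then
\[
\int_\Omega f\,X\cdot\nabla\Lambda^{-1}f\dd x
=\int_0^\infty\!\!\int_\Omega
\Big\{\sum_{i,j=1}^2\partial_iX_j\,\partial_iF\,\partial_jF
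-\frac12(\nabla\cdot X)|\nabla_{x,z}F|^2\Big\}\dd x\dd z .
\]
\end{lem}

\begin{proof}
Let $I(z)=\int_\Omega\partial_zF\;X\cdot\nabla F\dd x$. The left-hand side
equals $-I(0)=\int_0^\infty I'(z)\dd z$. On $\partial\Omega$ we have
$X\cdot\nabla F=0$, because $X$ is tangent and $F$ vanishes there.
Green's formula thus has no boundary term, and
\begin{align*}
I'(z)
&=\int_\Omega\Big\{-\Delta F\;X\cdot\nabla F
  +\frac12X\cdot\nabla(\partial_zF)^2\Big\}\dd x\\
&=\int_\Omega\Big\{\nabla F\cdot\nabla(X\cdot\nabla F)
  +\frac12X\cdot\nabla(\partial_zF)^2\Big\}\dd x\\
&=\int_\Omega\Big\{\sum_{i,j}\partial_iX_j\,\partial_iF\,\partial_jF
  +\frac12X\cdot\nabla|\nabla_{x,z}F|^2\Big\}\dd x .
\end{align*}
Integrating the last term by parts gives the result. Again no boundary term
appears, since $X$ is tangent.
\end{proof}

\section{Proof of Theorem~\ref{thm:bilinear}}\label{sec:one}

Let $f,h\in V$. The field $X=-\nabla^\perp h$ is divergence free, and it is
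tangent to $\partial\Omega$ because $h$ vanishes there. Also
$X\cdot\nabla v=\nabla^\perp v\cdot\nabla h$ for every $v$. For this field,
Lemma~\ref{lem:identity} is the formula \eqref{eq:key}. H\"older's inequality,
\eqref{eq:elliptic} and Lemma~\ref{lem:sobolev} now give
\begin{align*}
|B(f,f;h)|
&\le\|\nabla^2h\|\int_0^\infty\|\nabla F(\cdot,z)\|_{L^4}^2\dd z\\
&\le C\|\Delta h\|\sum_n(f,e_n)^2\int_0^\infty\lambda_ne^{-2z\lambda_n}\dd z
=C_0\|\Delta h\|\,\|f\|^2,
\end{align*}
where $C_0=C/2$. If $f,g\in V$ and $\|f\|=\|g\|=1$, then by symmetry and the
parallelogram law,
\[
|B(f,g;h)|=\frac14\big|B(f+g,f+g;h)-B(f-g,f-g;h)\big|\le C_0\|\Delta h\| .
\]
By homogeneity the theorem holds for all $f,g\in V$. It extends to $f,g\in L^2$
by \eqref{eq:trivial} and the density of $V$. \qed

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:two}

Put $\sigma=\theta+\widetilde\theta$. Since $B$ is symmetric,
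$B(\theta,\theta;h)-B(\widetilde\theta,\widetilde\theta;h)=B(\sigma,w;h)$.

\medskip
\noindent\textbf{Step 1.}
We derive an energy identity for finitely many modes. With $h=e_n$,
\eqref{eq:mild} reads
\[
(\theta(t),e_n)=e^{-t\lambda_n^2}(\theta_0,e_n)
+\int_0^te^{-(t-\tau)\lambda_n^2}B(\theta(\tau),\theta(\tau);e_n)\dd\tau ,
\]
and likewise for $\widetilde\theta$. The integrand is continuous by
\eqref{eq:trivial}. Hence $(w,e_n)$ is of class $C^1$ in time, and
\[
\frac{\mathrm d}{\mathrm dt}(w,e_n)+\lambda_n^2(w,e_n)=B(\sigma,w;e_n).
\]
Multiplying by $\lambda_n^{-2}(w,e_n)$ and summing over $n\le N$, we obtain
\begin{equation}\label{eq:energy}
\frac12\frac{\mathrm d}{\mathrm dt}\|\Lambda^{-1}P_Nw\|^2+\|P_Nw\|^2
=B(\sigma,w;h_N),\qquad h_N:=\Lambda^{-2}P_Nw\in V .
\end{equation}
Note that $\|\Delta h_N\|\le\|w\|$ and $\|\nabla h_N\|\le\|\Lambda^{-1}w\|$.

\medskip
\noindent\textbf{Step 2.}
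We bound the right-hand side uniformly in $N$. The continuous functions
$t\mapsto\|\sigma(t)-P_K\sigma(t)\|$ decrease to zero as $K\to\infty$.
By Dini's theorem, we can fix $K$ such that
$C_0\|\sigma-P_K\sigma\|\le\frac14$ on $[0,T]$. Since $P_K\sigma$ is a continuous
curve in a finite-dimensional subspace of $V$,
\[
M:=\sup_{0\le t\le T}\big(\|P_K\sigma(t)\|_{L^\infty}
+\|\nabla\Lambda^{-1}P_K\sigma(t)\|_{L^\infty}\big)<\infty .
\]
Apply Theorem~\ref{thm:bilinear} to $B(\sigma-P_K\sigma,w;h_N)$ and H\"older's
inequality to $B(P_K\sigma,w;h_N)$. This yields
\begin{equation}\label{eq:absorb}
|B(\sigma,w;h_N)|\le\frac14\|w\|^2+M\|w\|\,\|\Lambda^{-1}w\|
\le\frac12\|w\|^2+M^2\|\Lambda^{-1}w\|^2 .
\end{equation}

\medskip
\noindent\textbf{Step 3.}
Insert \eqref{eq:absorb} in \eqref{eq:energy}, integrate over $(0,t)$, and let
$N\to\infty$ by monotone convergence. As $\int_0^t\|w\|^2\dd\tau$ is finite, it
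can be subtracted from both sides, which leaves
\[
\|\Lambda^{-1}w(t)\|^2+\int_0^t\|w\|^2\dd\tau
\le\|\Lambda^{-1}w(0)\|^2+2M^2\int_0^t\|\Lambda^{-1}w\|^2\dd\tau .
\]
Gronwall's inequality gives \eqref{eq:stable}. If $w(0)=0$, then $w=0$ on
$[0,T]$. \qed

\section{Supplement: Bilinear Estimate in Besov Spaces}\label{sec:besov}

The proof of uniqueness is complete. We add that Lemma~\ref{lem:identity} also
replaces the resolvent computation in the proof of \cite[Theorem~1.1]{Iw}.
The dyadic splitting and Step~2 below follow that paper.

Let $\phi_j=\phi(2^{-j}\,\cdot)$, $j\in\mathbb Z$, be a smooth partition of unity
on $(0,\infty)$ with $\operatorname{supp}\phi\subset[\frac12,2]$. Write
$f_j=\phi_j(\Lambda)f$ and $S_kf=\sum_{j\le k}f_j$. These functions belong to
$V$, and $f_j=0$ when $2^{j+1}<\lambda_1$. The space $\dot B^s_{p,q}$ consists of
the $f\in\mathcal Z'$ for which the norm
$\|\{2^{sj}\|f_j\|_{L^p}\}_j\|_{\ell^q}$ is finite, and $\mathcal Z$ embeds
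continuously in each of these spaces (see~\cite{IMT2}). Put
\[
Q(f,g):=g\,\nabla\Lambda^{-1}f+f\,\nabla\Lambda^{-1}g .
\]
For distributions, the product is understood as in~\cite{Iw}, by summing over
pairs of dyadic pieces:
\begin{equation}\label{eq:split}
Q(f,g)=\sum_kQ(f_k,S_kg)+\sum_kQ(g_k,S_{k-1}f).
\end{equation}

\begin{thm}[{\cite[Theorem~1.1]{Iw}}]
Assume $-1<s<2$, $p,p_1,p_4,q\in[1,\infty]$, $p_2,p_3\in(1,\infty)$ and
$\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$. Whenever the four
norms on the right below are finite, \eqref{eq:split} converges in
$\mathcal Z'$ and
\[
\|Q(f,g)\|_{\dot B^s_{p,q}}\le
C\big(\|f\|_{\dot B^s_{p_1,q}}\|g\|_{L^{p_2}}
+\|f\|_{L^{p_3}}\|g\|_{\dot B^s_{p_4,q}}\big).
\]
\end{thm}

Since this statement concerns $L^p$ norms, we quote three linear results.
\begin{enumerate}
\item[(a)] If $m\in C_0^\infty(\mathbb R)$ is constant near $0$, then
$m(2^{-k}\Lambda)$ is bounded on $L^r$, $1\le r\le\infty$, uniformly in
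$k$~\cite{IMT1}.
\item[(b)] For $a=0,1,2$, $1\le r\le\infty$ and $t>0$ in a bounded interval,
$\|\nabla^ae^{t\Delta_D}\|_{L^r\to L^r}\le Ct^{-a/2}$. This follows from the
Gaussian bounds in \cite[Chapter~IV, \S16]{LSU}.
\item[(c)] The operator $\nabla\Lambda^{-1}$ is bounded on $L^r$ for
$1<r<\infty$~\cite{JK}.
\end{enumerate}

\begin{proof}
If $v\in V$ has its frequencies $\lambda_n$ in $[2^{k-1},2^{k+1}]$, then
$\Lambda^bv=2^{bk}e^{4^{-k}\Delta_D}m(2^{-k}\Lambda)v$, where
$m\in C_0^\infty(0,\infty)$ equals $\lambda^be^{\lambda^2}$ on $[\frac12,2]$.
So (a) and (b) give
\begin{equation}\label{eq:bernstein}
\|\nabla^a\Lambda^bv\|_{L^r}\le C2^{(a+b)k}\|v\|_{L^r},
\qquad a=0,1,2,\quad b\in\mathbb R .
\end{equation}
The heat semigroup is a contraction on $L^r$. The subordination formula
\[
e^{-z\Lambda}=\frac{z}{2\sqrt\pi}\int_0^\infty
t^{-3/2}e^{-z^2/(4t)}e^{t\Delta_D}\dd t
\]
and its second derivative in $z$ therefore show that
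\begin{equation}\label{eq:poisson}
\|e^{-z\Lambda}\|_{L^r\to L^r}\le1,\qquad
\|\Lambda^2e^{-z\Lambda}\|_{L^r\to L^r}\le Cz^{-2}.
\end{equation}
Let $\gamma$ be $S_kg$ or $S_{k-1}g$, so that
$\|\gamma\|_{L^{p_2}}\le C\|g\|_{L^{p_2}}$ by (a). We claim that
\begin{equation}\label{eq:block}
\|\phi_j(\Lambda)Q(f_k,\gamma)\|_{L^p}
\le C\min\{2^{j-k},2^{2(k-j)}\}\,\|f_k\|_{L^{p_1}}\|g\|_{L^{p_2}} .
\end{equation}

\smallskip
\noindent\textbf{Step 1.}
Let $F$ and $G$ be associated with $f_k$ and $\gamma$ by \eqref{eq:extension}.
By \eqref{eq:bernstein}, \eqref{eq:poisson} and (c),
\[
\|\nabla_{x,z}F\|_{L^{p_1}}\le C\min\{1,(2^kz)^{-2}\}\|f_k\|_{L^{p_1}},
\qquad \|\nabla_{x,z}G\|_{L^{p_2}}\le C\|g\|_{L^{p_2}} .
\]
For $h\in V$, the fields $X=(h,0)$ and $X=(0,h)$ vanish on $\partial\Omega$.
Polarizing Lemma~\ref{lem:identity} for these fields, we get
\begin{align*}
\Big|\int_\Omega Q(f_k,\gamma)\,h\dd x\Big|
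&\le C\int_0^\infty\!\!\int_\Omega
|\nabla h|\,|\nabla_{x,z}F|\,|\nabla_{x,z}G|\dd x\dd z\\
&\le C2^{-k}\|\nabla h\|_{L^{p'}}\|f_k\|_{L^{p_1}}\|g\|_{L^{p_2}} .
\end{align*}
Take $h=\phi_j(\Lambda)\eta$ with $\eta\in C_0^\infty(\Omega)$. Then
$\|\nabla h\|_{L^{p'}}\le C2^j\|\eta\|_{L^{p'}}$, and duality gives the first
bound in \eqref{eq:block}.

\smallskip
\noindent\textbf{Step 2.}
The function $Q(f_k,\gamma)$ is smooth on $\overline\Omega$ and vanishes on
$\partial\Omega$. Hence the left-hand side of \eqref{eq:block} is at most
$C2^{-2j}\|\Delta Q(f_k,\gamma)\|_{L^p}$, by (a). Now $\Delta Q(f_k,\gamma)$ is
the sum of
\[
-\gamma\,\nabla\Lambda f_k+2(\nabla^2\Lambda^{-1}f_k)\nabla\gamma
-(\Lambda^2\gamma)\nabla\Lambda^{-1}f_k
\]
and the same expression with $f_k$ and $\gamma$ exchanged. In each of the six
products, an operator of order $d\in\{0,1,2\}$ acts on $\gamma$ and one of order
$2-d$ acts on $f_k$. The factor containing $f_k$ has $L^{p_1}$ norm at most
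$C2^{(2-d)k}\|f_k\|_{L^{p_1}}$ by \eqref{eq:bernstein}. The factor containing
$\gamma$ has $L^{p_2}$ norm at most $C2^{dk}\|g\|_{L^{p_2}}$. For $d=0$ this
follows from (a) and (c), and for $d>0$ from summing \eqref{eq:bernstein} over
the dyadic pieces of $\gamma$. This gives the second bound in \eqref{eq:block}.

\smallskip
\noindent\textbf{Step 3.}
The sequence $c_n=\min\{2^{(s+1)n},2^{(s-2)n}\}$ is summable over $\mathbb Z$
because $-1<s<2$. By \eqref{eq:block},
\[
2^{sj}\sum_k\|\phi_j(\Lambda)Q(f_k,S_kg)\|_{L^p}
\le C\|g\|_{L^{p_2}}\sum_kc_{j-k}\,2^{sk}\|f_k\|_{L^{p_1}} .
\]
Young's inequality bounds the $\ell^q$ norm in $j$ by
$C\|f\|_{\dot B^s_{p_1,q}}\|g\|_{L^{p_2}}$. The same bound shows that the first
series in \eqref{eq:split} converges absolutely when paired with an element of
$\mathcal Z\hookrightarrow\dot B^{-s}_{p',1}$, and that its sum lies in
$\mathcal Z'$. The second series is treated by exchanging $f$ and $g$ and using
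$(p_4,p_3)$ in place of $(p_1,p_2)$.
\end{proof}

\end{document}
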